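\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\uu}{{\bm u}}
\newcommand{\pp}{{\bm\partial}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\begin{center}
{\large\bf A short proof of the Eynard--Mitsios formula\\ for intersection numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
\begin{center}
{\bf Abstract}
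\end{center}

Eynard and Mitsios expressed the $n$-point Witten--Kontsevich intersection numbers of all genera through Kostka numbers and finitely many coefficients that do not depend on the genus. We prove their formula directly from Witten's KdV equation, by writing this equation at two marked points and subtracting. No determinantal formula, Airy function or Laplace transform is needed. The coefficients come out as an explicit sum over trees, and the bound $\frac{(n-1)(n-2)}{2}$ in the formula is the number of edges of the complete graph that lie outside a spanning tree.

\section{Introduction}

For a fixed number $n$ of marked points there are infinitely many Witten--Kontsevich intersection numbers, since the genus is arbitrary. Eynard and Mitsios \cite{EM22} discovered that one polynomial in $n$ variables determines all of them, by a closed formula. This article gives an elementary proof of their result.

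\subsection{Witten--Kontsevich intersection numbers}

For $2g-2+n>0$, the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves has dimension $d_{g,n}\coloneqq 3g-3+n$ and carries the cotangent classes $\psi_1,\dots,\psi_n$. We write
\begin{equation}
\bra{\tau_{d_1}\cdots\tau_{d_n}}_g\coloneqq\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
The bracket is zero if $\sum_i d_i\neq d_{g,n}$, and also if $2g-2+n\le 0$.

\begin{definition}[Generating polynomials]
With $\uu=(u_1,\dots,u_n)$, put
\begin{equation}
A_{g,n}(\uu)\coloneqq\sum_{d_1,\dots,d_n\ge0}\bra{\tau_{d_1}\cdots\tau_{d_n}}_g\prod_{i=1}^n u_i^{d_i},
\qquad
A_n\coloneqq\sum_{g\ge0}2^{g-1}A_{g,n},
\end{equation}
except that $A_{0,1}\coloneqq u_1^{-2}$ and $A_{0,2}\coloneqq(u_1+u_2)^{-1}$.
\end{definition}

\subsection{Main results}

As in \cite[Section 3]{EM22}, the formula concerns $n\ge3$. Partitions have at most $n$ rows, and the notation for symmetric polynomials is fixed in subsection \ref{sub:sym}. We abbreviate
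\begin{equation}
R\coloneqq\frac{(n-1)(n-2)}{2}.
\end{equation}

\begin{theorem}[Main theorem, \cite{EM22}]\label{thm:main}
Let $n\ge3$. The numbers $D_{r,n}(\nu)$ of definition \ref{def:P}, which are independent of $g$, satisfy
\begin{equation}\label{eq:main}
\bra{\tau_{\lambda_1}\cdots\tau_{\lambda_n}}_g=\frac1{24^g}\sum_{r=0}^{\min(g,R)}12^r\sum_{|\nu|=d_{r,n}}\ \sum_{\substack{|\mu|=d_{g,n}\\ \mu\ge\lambda}}D_{r,n}(\nu)\,Q_{\nu,\mu}\,\tilde K_{\mu,\lambda}
\end{equation}
for every $g\ge0$ and every partition $\lambda$ of $d_{g,n}$. Equivalently,
\begin{equation}\label{eq:mainA}
A_{g,n}=\frac1{24^g}\sum_{r=0}^{\min(g,R)}12^r\sum_{|\nu|=d_{r,n}}\ \sum_{\substack{|\mu|=|\lambda|=d_{g,n}\\ \mu\ge\lambda}}D_{r,n}(\nu)\,Q_{\nu,\mu}\,\tilde K_{\mu,\lambda}\,m_\lambda .
\end{equation}
Here:
\begin{itemize}
\item $\tilde K_{\mu,\lambda}\coloneqq N_{\mu,\lambda}K_{\mu,\lambda}$, where $K_{\mu,\lambda}$ is the Kostka number and
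\begin{equation}\label{eq:N}
N_{\mu,\lambda}\coloneqq\prod_{i=1}^n\frac{\Gamma(\mu_i-i+\frac52)\,\Gamma(\frac32)}{\Gamma(\frac52-i)\,\Gamma(\lambda_i+\frac32)}
=2^{|\lambda|}\prod_{i=1}^n\frac{\prod_{j=1}^{\mu_i}(j-i+\frac32)}{(2\lambda_i+1)!!};
\end{equation}
\item $Q_{\nu,\mu}\coloneqq\frac1{k!}\bra{p_3^ks_\nu,s_\mu}$, where $3k=|\mu|-|\nu|$.
\end{itemize}
\end{theorem}

The proof gives a closed expression \eqref{eq:P} for the coefficients $D_{r,n}(\nu)$, in which no intersection number appears. The statement in \cite{EM22} also records a determinant for $Q_{\nu,\mu}$, the first coefficients, and the fact that many coefficients vanish. These complements are proved in proposition \ref{prop:coeff}, where we also show that the bound $R$ is attained for every $n$.

\subsection{Previously known results}

\begin{itemize}
\item \textbf{The original proof.}
The only earlier proof we know is that of \cite{EM22}. It starts from the determinantal formula \cite{BE09,BDY16}, a substantial consequence of the Witten--Kontsevich theorem, which involves traces of matrices built from formal Airy functions. It removes the scalar part of these matrices by a residue argument, writes them as Laplace transforms and integrates by parts. It then computes a certain operator $H$ by means of inverse Kostka numbers. We take from \cite{EM22} the operator $H$, the series $P_n$ it defines, and the final expansion in Schur polynomials. We use none of the results of that paper.

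\item \textbf{KdV and $n$-point functions.}
Liu and Xu \cite[Section 2]{LX11} wrote Witten's equation as a differential equation for the $n$-point function. Our lemma \ref{lem:ode} is their equation in another normalization. They also obtained a sum over binary trees whose vertices carry genera. That sum grows with $g$, whereas ours has $(n-1)!$ terms for all genera together.

\item \textbf{Resolvents.}
It is classical that the KdV flows of the Gelfand--Dickey resolvent $b(x)$ are generated by the Wronskian of $b(x)$ and $b(y)$ divided by $x-y$. See \cite{Dic03} for this theory, and \cite{BDY16,DYZ21} for its use on intersection numbers. Our proposition \ref{prop:diff} is the $n$-point form of that identity, and we prove it from scratch.
\end{itemize}

What is new here is that this one scalar identity implies theorem \ref{thm:main} by a short induction, together with the resulting tree formula. Apart from the definitions and basic properties of Schur polynomials, the only input to the proof of theorem \ref{thm:main} is the Witten--Kontsevich theorem with the string equation.

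\section{Symmetric polynomials and KdV equations}

\subsection{Partitions and symmetric polynomials}\label{sub:sym}

We follow \cite{Mac95}. A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ has weight $|\lambda|=\sum_i\lambda_i$, and $\mu\ge\lambda$ denotes the dominance order. The monomial, elementary and power-sum symmetric polynomials in $\uu$ are $m_\lambda$, $e_k$ and $p_k$. In particular $e_1=u_1+\dots+u_n$ and $e_n=u_1\cdots u_n$. Put $\Delta(\uu)\coloneqq\prod_{a<b}(u_a-u_b)$ and $L_j(\mu)\coloneqq\mu_j-j+n$. The Schur polynomials and Kostka numbers are given by
\begin{equation}\label{eq:schur}
s_\mu=\frac{\det\bigl(u_i^{L_j(\mu)}\bigr)}{\Delta(\uu)}=\sum_{\substack{|\lambda|=|\mu|\\ \lambda\le\mu}}K_{\mu,\lambda}\,m_\lambda,
\qquad K_{\mu,\mu}=1.
\end{equation}
The scalar product $\bra{\cdot,\cdot}$ makes the $s_\mu$ orthonormal. Thus $\bra{f,s_\mu}$ is the coefficient of $s_\mu$ in $f$, which is also the coefficient of $\prod_ju_j^{L_j(\mu)}$ in $\Delta(\uu)f$.

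We write $\partial_a\coloneqq\partial/\partial u_a$ and $\partial_{ab}\coloneqq\partial_a-\partial_b$. For $S\subseteq\{1,\dots,n\}$ we put
\begin{equation}
u_S\coloneqq\sum_{s\in S}u_s,\qquad \Delta_S\coloneqq\prod_{\substack{a,b\in S\\ a<b}}\partial_{ab},\qquad \Delta(\pp)\coloneqq\Delta_{\{1,\dots,n\}}.
\end{equation}
Note that $\partial_{ab}$ commutes with multiplication by $u_S$ when $S$ contains both or neither of $a,b$. All series below are formal Laurent series in the $u_s^{1/2}$, and these form an integral domain.

\subsection{The KdV equation at two marked points}

Let $F_g\coloneqq\sum_{m\ge1}\frac1{m!}\sum_{d_1,\dots,d_m\ge0}\bra{\tau_{d_1}\cdots\tau_{d_m}}_g\,t_{d_1}\cdots t_{d_m}$, with $F_{-1}\coloneqq0$, and write $\bbra{\tau_{d_1}\cdots\tau_{d_k}}_g\coloneqq\partial_{t_{d_1}}\cdots\partial_{t_{d_k}}F_g$.

\begin{theorem}[Witten \cite{Wit91}, Kontsevich \cite{Kon92}]
For $d\ge1$ and $g\ge0$,
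\begin{multline}\label{eq:kdv}
(2d+1)\bbra{\tau_d\tau_0^2}_g=\tfrac14\bbra{\tau_{d-1}\tau_0^4}_{g-1}\\
+\sum_{g_1+g_2=g}\Bigl(\bbra{\tau_{d-1}\tau_0}_{g_1}\bbra{\tau_0^3}_{g_2}+2\bbra{\tau_{d-1}\tau_0^2}_{g_1}\bbra{\tau_0^2}_{g_2}\Bigr).
\end{multline}
Moreover $\bra{\tau_0^3}_0=1$, and the string equation $A_{g,m+1}(u_1,\dots,u_m,0)=(u_1+\dots+u_m)A_{g,m}$ holds for $g\ge0$ and $m\ge1$.
\end{theorem}

In accordance with $A_{0,2}(u,0)=u^{-1}$, we set $\bra{\tau_{-1}\tau_0}_0\coloneqq1$ and declare all other brackets containing $\tau_{-1}$ to be zero. Then $\bbra{\tau_{-1}\tau_0}_g=\delta_{g,0}$, and \eqref{eq:kdv} holds trivially for $d=0$ as well.

\begin{definition}
For a nonempty set $S$ of labels, let
\begin{equation}
B_S\coloneqq 2\,u_S\,A_{|S|}\bigl((u_s)_{s\in S}\bigr)\prod_{s\in S}u_s^{1/2}.
\end{equation}
\end{definition}

Applying the string equation $k\ge1$ times gives
\begin{equation}\label{eq:string}
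\sum_{g\ge0}2^g\sum_{d_s\ge-1}\Bigl\langle\tau_0^k\prod_{s\in S}\tau_{d_s}\Bigr\rangle_g\ \prod_{s\in S}u_s^{d_s+\frac12}=u_S^{k-1}B_S .
\end{equation}
Below, $I\sqcup J=S$ always denotes an ordered splitting into two nonempty sets.

\begin{lemma}[cf.\ \cite{LX11}]\label{lem:ode}
For every $i\in S$,
\begin{equation}\label{eq:ode}
2\,\partial_i(u_SB_S)=\bigl(1+\tfrac12u_S^3\bigr)B_S+\sum_{\substack{I\sqcup J=S\\ i\in I}}\bigl(u_J^2+2u_Iu_J\bigr)B_IB_J .
\end{equation}
In particular $B_{\{i\}}=u_i^{-1/2}e^{u_i^3/12}$.
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:kdv} by $t_{d_s}$ for each $s\in S\setminus\{i\}$, and set all the $t$'s to zero. Multiply by $2^gu_i^{d-1/2}\prod_{s\ne i}u_s^{d_s+1/2}$, sum over $g,d,d_s\ge0$, and use \eqref{eq:string}. The left side becomes $2\partial_i(u_SB_S)$, and the term of genus $g-1$ becomes $\frac12u_S^3B_S$. In the products, the Leibniz rule sends a set $I\ni i$ of labels to the first factor and its complement $J$ to the second. A nonempty $J$ contributes $(u_J^2+2u_Iu_J)B_IB_J$. The empty one contributes $B_S$, because $\bra{\tau_0^3}_g=\delta_{g,0}$ and $\bra{\tau_0^2}_g=0$.

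For $S=\{i\}$, the power series $f=u_i^{1/2}B_{\{i\}}$ has $f(0)=1$, and \eqref{eq:ode} reads $f'=\frac14u_i^2f$.
\end{proof}

The term linear in $B_S$ on the right of \eqref{eq:ode} does not depend on $i$, so a subtraction removes it. This is the key step.

\begin{proposition}[Difference equation]\label{prop:diff}
For distinct $i,j\in S$,
\begin{equation}\label{eq:diff}
\partial_{ij}B_S=\sum_{\substack{I\sqcup J=S\\ i\in I,\ j\in J}}\frac{u_J-u_I}{2}\,B_IB_J .
\end{equation}
\end{proposition}

\begin{proof}
Subtract \eqref{eq:ode} at $j$ from \eqref{eq:ode} at $i$. The left side is $2u_S\,\partial_{ij}B_S$. On the right, the linear terms cancel, and so do the splittings that keep $i$ and $j$ together. For $i\in I$ and $j\in J$, the coefficient of $B_IB_J$ is
\[
(u_J^2+2u_Iu_J)-(u_I^2+2u_Iu_J)=u_S\,(u_J-u_I).
\]
Divide by $2u_S$.
\end{proof}

\section{Proof of the main results}

Throughout this section $n\ge3$. We first show that an operator $H$ accounts for the Kostka numbers in \eqref{eq:mainA}. We then compute $H(A_n)$ by iterating \eqref{eq:diff}.

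\subsection{The operator \texorpdfstring{$H$}{H}}

\begin{definition}[\cite{EM22}]
For a symmetric polynomial or power series $f$, let
\begin{equation}\label{eq:H}
H(f)\coloneqq\frac{e_n^{\,n-\frac32}}{c_n\,\Delta(\uu)}\,\Delta(\pp)\bigl(\sqrt{e_n}\,f\bigr),
\qquad
c_n\coloneqq(-1)^{\binom n2}\prod_{i=1}^n\frac{\Gamma(\frac32)}{\Gamma(\frac52-i)} .
\end{equation}
\end{definition}

For $i\ge2$ we have $(-1)^{i-1}\Gamma(\frac32)/\Gamma(\frac52-i)=-2^{1-i}(2i-5)!!$. Hence
\begin{equation}\label{eq:c}
c_n=(-1)^{n-1}2^{-\binom n2}\prod_{k=1}^{n-2}(2k-1)!!\,,
\end{equation}
which is the constant called $D_n$ in \cite{EM22}.

\begin{lemma}\label{lem:H}
Let $\tilde s_\mu\coloneqq\sum_{\lambda\le\mu}\tilde K_{\mu,\lambda}m_\lambda$, summed over $|\lambda|=|\mu|$. Then $H(\tilde s_\mu)=s_\mu$. Consequently $H$ is a degree-preserving linear bijection of the space of symmetric polynomials.
\end{lemma}

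\begin{proof}
Define a linear map $\Phi$ on Laurent polynomials by
\[
\Phi\Bigl(\prod_iu_i^{k_i}\Bigr)\coloneqq\prod_i\frac{u_i^{k_i+1/2}}{\Gamma(k_i+\frac32)},\qquad k_i\in\mathbb Z .
\]
It satisfies $\partial_a\Phi(f)=\Phi(f/u_a)$. Put $\epsilon=(-1)^{\binom n2}$ and $\gamma=\prod_j\Gamma(\mu_j-j+\frac52)$. By \eqref{eq:N} and the monomial expansion in \eqref{eq:schur},
\[
\sqrt{e_n}\,\tilde s_\mu=\epsilon\,c_n\,\gamma\,\Phi(s_\mu).
\]
Since $\prod_{a<b}(u_a^{-1}-u_b^{-1})=\epsilon\,e_n^{1-n}\Delta(\uu)$, the determinant in \eqref{eq:schur} gives
\[
\Delta(\pp)\Phi(s_\mu)=\epsilon\,\Phi\bigl(\det(u_i^{\mu_j-j+1})\bigr)
=\frac\epsilon\gamma\det\bigl(u_i^{\mu_j-j+\frac32}\bigr)
=\frac\epsilon\gamma\,e_n^{\frac32-n}\Delta(\uu)\,s_\mu .
\]
These two equalities say that $H(\tilde s_\mu)=s_\mu$. The matrix $\tilde K$ is triangular with nonzero diagonal, so the $\tilde s_\mu$ form a basis.
\end{proof}

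\subsection{Proof of the main formula}

\begin{definition}[\cite{EM22}]\label{def:P}
Let $P_n\coloneqq2e^{-p_3/12}H(A_n)$. By lemma \ref{lem:H}, it has the form $P_n=\sum_{r\ge0}P_{r,n}$, where $P_{r,n}$ is a homogeneous symmetric polynomial of degree $d_{r,n}$. The numbers $D_{r,n}(\nu)$ are defined by
\begin{equation}
P_{r,n}=\sum_{|\nu|=d_{r,n}}D_{r,n}(\nu)\,s_\nu .
\end{equation}
\end{definition}

We have to show that $P_{r,n}=0$ for $r>R$. To do so we apply \eqref{eq:diff} repeatedly, always to the two smallest labels of a set. The successive splittings are recorded by a tree.

\begin{definition}[Increasing trees]
An increasing tree $T$ on $S$ is obtained by joining each $k\in S$ other than $\min S$ to one smaller element $\pi(k)\in S$. Given such a $k$, keep only the edges $\{\pi(l),l\}$ with $l>k$, and let $I_k$ and $J_k$ be the connected components of $\pi(k)$ and of $k$. Put
\begin{equation}
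w_T\coloneqq\prod_{k\ne\min S}\frac{u_{J_k}-u_{I_k}}2,
\qquad
\nabla_T\coloneqq\prod_{\substack{a,b\in S,\ a<b\\ \{a,b\}\notin T}}\partial_{ab}.
\end{equation}
\end{definition}

\begin{proposition}[Tree formula]\label{prop:tree}
For every nonempty $S$,
\begin{equation}\label{eq:tree}
\Delta_SB_S=\sum_{T}\nabla_T\Bigl(w_T\prod_{s\in S}B_{\{s\}}\Bigr),
\end{equation}
where $T$ runs over the increasing trees on $S$.
\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $i<j$ be the two smallest elements of $S$. For a splitting with $i\in I$ and $j\in J$, let $C_{I,J}$ be the product of the $\partial_{ab}$ over the pairs $a<b$, other than $(i,j)$, that have one element in $I$ and one in $J$. Then $\Delta_S=C_{I,J}\Delta_I\Delta_J\,\partial_{ij}$ for every such splitting. Apply the operator $\Delta_S/\partial_{ij}$ to \eqref{eq:diff}. Since $\Delta_I$ and $\Delta_J$ commute with $u_J-u_I$, we get
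\begin{align*}
\Delta_SB_S&=\sum_{I,J}C_{I,J}\Bigl(\frac{u_J-u_I}2\,(\Delta_IB_I)(\Delta_JB_J)\Bigr)\\
&=\sum_{I,J}\ \sum_{T',T''}C_{I,J}\nabla_{T'}\nabla_{T''}\Bigl(\frac{u_J-u_I}2\,w_{T'}w_{T''}\prod_{s\in S}B_{\{s\}}\Bigr).
\end{align*}
Here $T'$ and $T''$ are increasing trees on $I$ and $J$. The second line uses the induction hypothesis and the fact that $\nabla_{T'}$ and $\nabla_{T''}$ also commute with $u_J-u_I$.

Every increasing tree $T$ on $S$ contains the edge $\{i,j\}$, and deleting this edge is a bijection $T\mapsto(I,J,T',T'')$ onto the terms of the sum. Under this bijection $w_T=\frac12(u_J-u_I)w_{T'}w_{T''}$ and $\nabla_T=C_{I,J}\nabla_{T'}\nabla_{T''}$.
\end{proof}

\begin{proposition}\label{prop:P}
With $T$ running over the $(n-1)!$ increasing trees on $\{1,\dots,n\}$,
\begin{equation}\label{eq:P}
c_n\,e_1\,\Delta(\uu)\,P_n=e_n^{\,n-\frac32}\sum_T\Biggl[\ \prod_{\substack{a<b\\ \{a,b\}\notin T}}\Bigl(\partial_{ab}+\frac{u_a^2-u_b^2}4\Bigr)\Biggr]\frac{w_T}{\sqrt{e_n}} .
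\end{equation}
In particular $P_{r,n}=0$ for $r>R$.
\end{proposition}

\begin{proof}
Take $S=\{1,\dots,n\}$ in \eqref{eq:tree}. On the left, $B_S=2e_1\sqrt{e_n}A_n$ and $\Delta(\pp)$ commutes with $e_1$, so
\[
e_n^{\,n-\frac32}\Delta_SB_S=2c_n\,e_1\,\Delta(\uu)\,H(A_n)=c_n\,e_1\,\Delta(\uu)\,e^{p_3/12}P_n .
\]
On the right, $\prod_sB_{\{s\}}=e^{p_3/12}/\sqrt{e_n}$ by lemma \ref{lem:ode}. Moving $e^{p_3/12}$ to the left of $\partial_{ab}$ replaces this operator by $\partial_{ab}+\frac14(u_a^2-u_b^2)$. This proves \eqref{eq:P}.

A tree has $n-1$ edges, so the bracket in \eqref{eq:P} has $\binom n2-(n-1)=R$ factors, and each raises the degree by at most $2$. Also $\deg w_T=n-1$ and $\deg(e_1\Delta(\uu))=R+n$. Hence every homogeneous component of $P_n$ has degree at most
\[
n\bigl(n-\tfrac32\bigr)+2R+(n-1)-\tfrac n2-(R+n)=R+n^2-2n-1=3R-3+n=d_{R,n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
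Take the component of degree $d_{g,n}$ in $2H(A_n)=e^{p_3/12}P_n$. By proposition \ref{prop:P},
\[
2^gH(A_{g,n})=\sum_{r=0}^{\min(g,R)}\frac{p_3^{\,g-r}\,P_{r,n}}{12^{g-r}(g-r)!}
=\frac1{12^g}\sum_{r=0}^{\min(g,R)}12^r\sum_{|\nu|=d_{r,n}}\ \sum_{|\mu|=d_{g,n}}D_{r,n}(\nu)\,Q_{\nu,\mu}\,s_\mu .
\]
By lemma \ref{lem:H}, applying $H^{-1}$ replaces $s_\mu$ by $\tilde s_\mu$, which gives \eqref{eq:mainA}. The coefficient of $m_\lambda$ is \eqref{eq:main}. The two expressions in \eqref{eq:N} agree because $\Gamma(x+1)=x\Gamma(x)$.
\end{proof}

\begin{example}
For $n=3$ there are two trees. The one that omits the edge $\{2,3\}$ has $w_T=\frac14(u_2-u_1-u_3)(u_3-u_1)$. The one that omits $\{1,3\}$ has $w_T=\frac14(u_2+u_3-u_1)(u_3-u_2)$. With $c_3=\frac18$, formula \eqref{eq:P} gives $P_3=1+\frac12e_3$.
\end{example}

\subsection{Properties of the coefficients}

The main formula is now proved. It remains to check the complements stated with it in \cite{EM22}, which are items 1--3 below. Item 4 shows that the range of $r$ cannot be shortened.

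\begin{proposition}\label{prop:coeff}
Let $n\ge3$.
\begin{enumerate}
\item $Q_{\nu,\mu}=\det\bigl(q_{L_j(\mu)-L_i(\nu)}\bigr)_{1\le i,j\le n}$, where $q_m=1/(m/3)!$ if $m\in\{0,3,6,\dots\}$ and $q_m=0$ otherwise.
\item $D_{0,n}(1^{n-3})=1$, \ $D_{1,4}(2,1,1,0)=\frac12$ \ and \ $D_{1,4}(1,1,1,1)=-1$.
\item $D_{r,n}(\nu)=0$ whenever $\nu_1>2n-5$.
\item $P_{R,n}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The number $Q_{\nu,\mu}$ is the coefficient of $\prod_ju_j^{L_j(\mu)}$ in $e^{p_3}\Delta(\uu)s_\nu=\det\bigl(e^{u_j^3}u_j^{L_i(\nu)}\bigr)$. Column $j$ involves only $u_j$, so we may extract the coefficient column by column, using $e^{u^3}=\sum_mq_mu^m$.

\smallskip
2. We use the classical values $A_{0,n}=e_1^{n-3}$ and $24A_{1,4}=e_1^4-e_2e_1^2-e_3e_1-2e_4$ (see \cite[Section 1.1]{EL23}). The operator $H$ commutes with $e_1$. Lemma \ref{lem:H} for $\mu=(1^k)$ gives $H(1)=1$, $H(e_2)=3e_2$, $H(e_3)=-9e_3$ and $H(e_4)=9e_4$. Hence $P_{0,n}=e_1^{n-3}$, which contains $s_{(1^{n-3})}$ with coefficient $1$. Since $p_3=e_1^3-3e_1e_2+3e_3$,
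\[
P_{1,4}=2H(A_{1,4})-\tfrac1{12}p_3e_1=\tfrac12e_3e_1-\tfrac32e_4=\tfrac12s_{(2,1,1)}-s_{(1,1,1,1)} .
\]

3. Suppose that $T$ has $v\ge1$ edges at the vertex $1$. The least elements of $I_k$ and $J_k$ are $\pi(k)$ and $k$, so $w_T$ has degree $v$ in $u_1$. Exactly $n-1-v$ factors of the bracket in \eqref{eq:P} involve $u_1$. The right side of \eqref{eq:P} therefore has degree at most $(n-2)+v+2(n-1-v)\le3n-5$ in $u_1$. So $\Delta(\uu)P_n$ has degree at most $3n-6$ in $u_1$, and $D_{r,n}(\nu)\ne0$ forces $\nu_1+n-1\le3n-6$.

\smallskip
4. The top-degree part of \eqref{eq:P} is $4^{-R}e_n^{n-2}\sum_Tw_T\prod_{a<b,\,\{a,b\}\notin T}(u_a^2-u_b^2)$. In the lexicographic order with $u_1>\dots>u_n$, the summand for $T$ has leading term
\[
\bigl(-\tfrac12\bigr)^{n-1}\ \prod_{a<b}u_a^2\Big/\prod_{k=2}^nu_{\pi(k)} .
\]
As $\pi(k)\le k-1$, this monomial is largest for the path $\pi(k)=k-1$ and for no other tree. It therefore cannot cancel.
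\end{proof}

\begin{remark}
Theorem 1.1 of \cite{EM22} prints $-\frac32$ for $D_{1,4}(1,1,1,1)$. That is the coefficient of $e_4$ in the elementary basis. The Schur coefficient is $-1$, as in Table 1 of the same paper.
\end{remark}

\begin{remark}
By \eqref{eq:c} and the proof of item 4, the leading coefficient of $P_{R,n}$ is the inverse of $2^R\prod_{k=1}^{n-2}(2k-1)!!$. For $n=3,4,5,6$ this gives $\frac12$, $\frac1{24}$, $\frac1{2880}$ and $\frac1{4838400}$, in agreement with the tables of \cite{EM22}.
\end{remark}

\section{Conclusion}

The finiteness in the Eynard--Mitsios formula comes from one cancellation. The genus-lowering term of the KdV equation is the same at every marked point, so each factor $\partial_a-\partial_b$ of the Vandermonde operator can be used to split the $n$-point function in two. After $n-1$ such factors, which form a spanning tree, only one-point functions are left, and they produce $e^{p_3/12}$. Each of the remaining $\frac{(n-1)(n-2)}2$ factors can raise the index $r$ by at most one.

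\end{document}
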